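\documentclass[11pt, reqno]{amsart}
\usepackage{euscript,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cH}{\EuScript{H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\inte}{\operatorname{int}}

\title{Metrics whose minimal geodesics have excess entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold with infinite fundamental group. The geodesics that minimize length in the universal cover have topological entropy at least the volume entropy of $g$, and on surfaces the two numbers agree. Knieper, Ogouyandjou and Schr\"oder left open whether they agree in higher dimensions, in particular on hyperbolic manifolds. We show that equality fails for some smooth metric on every such manifold of dimension at least three. On a hyperbolic manifold it fails for conformal metrics arbitrarily $C^{1,\alpha}$-close to the hyperbolic one. We also prove that equality holds for a generic metric in every conformal class. Consequently, the entropy of the minimal geodesics is a discontinuous function of the metric.
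\end{abstract}
\keywords{Minimal geodesics, topological entropy, volume entropy, generic metrics, discontinuity}
\subjclass[2020]{37B40, 37D40, 53C22}
\maketitle

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $m\geq 2$ with infinite fundamental group, and let $\cR$ be the space of smooth Riemannian metrics on $M$ with the $C^\infty$ topology. A complete geodesic of $g\in\cR$ is \emph{minimal} if its lifts to the universal cover $\tM$ realize the distance between any two of their points. The unit tangent vectors of the minimal geodesics form a compact set $\cM(g)$ that is invariant under the geodesic flow $\varphi_t$. We compare the two numbers
\begin{equation}
\cH(g)=h_{\rm top}\big(\varphi_1|_{\cM(g)}\big)\quad\text{and}\quad
h(g)=\lim_{R\to\infty}\frac1R\log {\rm vol}\, B(o,R),
\end{equation}
where $B(o,R)$ is a ball in $\tM$. The second is Manning's volume entropy \cite{Ma}. Every metric satisfies
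\begin{equation}\label{lower}
\cH(g)\geq h(g).
\end{equation}
This is stated in \cite{KH}, and a complete proof is given in \cite[Theorem 1.1]{KOS}. Equality holds for metrics of non-positive curvature \cite{Ma} and, more generally, for metrics without conjugate points \cite{FM}. It also holds for every metric on the $2$-torus \cite{L}, and for every metric on a closed surface \cite[Theorem 1.4]{KOS}.

Knieper, Ogouyandjou and Schr\"oder \cite{KOS} set out to prove equality for all metrics on manifolds that admit negative curvature. They obtained the upper bound $h(g)$ for the entropy measured at a certain fixed scale $\beta$. They deduced equality under the hypothesis that the flow on the lifted minimal geodesics is $\beta$-entropy-expansive, and left this hypothesis open for $m\geq3$. Schr\"oder \cite[Problem 9.2]{S} later asked whether equality holds for every Finsler metric on a closed hyperbolic manifold. We show that the answer is negative, already for Riemannian metrics, and that it becomes positive for typical Riemannian metrics on any manifold. Our result is the following (Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} and Corollary \ref{cor1} below).

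\begin{thma}
Let $M$ be a closed connected manifold of dimension $m\geq2$ with infinite fundamental group, and let $K>0$.
\begin{enumerate}
\item[(i)] If $m\geq3$, there is $g\in\cR$ with $h(g)\leq 1$ and $\cH(g)\geq K$.
\item[(ii)] If $m\geq 3$ and $g$ has constant curvature $-1$, there are smooth positive functions $\rho_j$, converging to $1$ in $C^{1,\alpha}$ for every $\alpha<1$, such that $\cH(\rho_j^2g)\geq K$ and $h(\rho_j^2g)\to m-1$.
\item[(iii)] There is a $G_\delta$ set $\cG\subset\cR$, dense in every conformal class, on which $\cH=h$. For every $g\in\cR$ the set $\{u\in C^\infty(M): e^{2u}g\in\cG\}$ is prevalent.
\end{enumerate}
In particular, $\cH:\cR\to\bR$ is discontinuous whenever $m\geq3$.
\end{thma}

Here a Borel set $E\subset C^\infty(M)$ is \emph{prevalent} \cite{HSY} if some compactly supported probability measure gives full measure to every translate of $E$. By (i) and the surface case, equality holds for all metrics on $M$ if and only if $m=2$. The regularity in (ii) cannot be raised to $C^2$, because metrics that are $C^2$-close to $g$ are negatively curved. By \cite[Corollary 1.3]{KOS}, the examples in (ii) with $K>m-1$ also show that the expansiveness hypothesis above can fail. By (iii), the minimal geodesics of a generic metric on a torus of any dimension have zero entropy.

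The discontinuity of $\cH$ parallels Wolf's example \cite{W} of a discontinuous localized entropy function. There, all orbits of a full $2$-shift tie for one extreme rotation vector, which therefore carries entropy $\log 2$. At the nearby extreme points, one of exponentially many competing blocks receives an exponentially small reward, and only a periodic orbit survives. Our constructions resemble the two halves of this mechanism. For (i) and (ii) we arrange an exact tie in length among the orbits of a full shift. For (iii) we break all large ties by very small changes of length.

Several tools are borrowed. Forcing minimal geodesics into thin tubes goes back to Hedlund \cite{He}; see also \cite{B}. On the $3$-torus, a failure of equality can already be extracted from the classical fact that the orbits of a suspension flow are geodesics of a suitable metric, cf.\ \cite{Su}. Our probability estimate is an iterated form of the isolation lemma of \cite{MVV}, in the spirit of \cite{RT}. Random series of this kind were used in ergodic optimization in \cite{BZ}. The generic results closest to (iii) are the finiteness of the number of ergodic minimizing measures \cite{BC}, zero entropy of hyperbolic Ma\~n\'e sets \cite{C}, and zero entropy of maximizing measures of typical potentials \cite{Mo,HKL}. These concern measures that optimize an average. They do not control the set $\cM(g)$, which has positive entropy for every $g$ if the fundamental group grows exponentially.

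A graph gives a simple model of the theorem. Take the vertex set $\bZ$ and join consecutive vertices by two edges of length one. Balls grow linearly, but the minimal lines running to the right are coded by $\{0,1\}^\bZ$ and have entropy $\log2$. If one edge of each pair is shortened by any amount, a single minimal line remains. Two things change in the Riemannian setting. Geodesics do not branch, so the double edges must be replaced by a horseshoe. Moreover, for an arbitrary metric we do not know where the ties are, so the rewards must be placed at random and at all scales.

Section \ref{sec2} fixes notation. Section \ref{sec3} contains the examples, and Section \ref{sec4} treats generic metrics. The main steps there are Propositions \ref{prop2} and \ref{prop3}.

\section{Minimal geodesics and horseshoes}\label{sec2}
Let $G$ be the deck group of $\tM$. We use the same symbol for a metric or function on $M$ and for its lift. We write $L_g$ for length, $d_g$ for distance and $\gamma_v$ for the geodesic with initial vector $v$. The volume entropy satisfies
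\begin{equation}\label{orbit}
h(g)=\lim_{R\to\infty}\frac1R\log \#\{\sigma\in G: d_g(o,\sigma o)\leq R\}.
\end{equation}
Hence $g'\geq c^2g$ implies $h(g')\leq h(g)/c$, and so $h$ is continuous in the $C^0$ topology. Replacing $g$ by $c^2g$ divides both $h$ and $\cH$ by $c$. By the \v{S}varc--Milnor lemma, $\sigma\mapsto\sigma o$ is a quasi-isometry from $G$, with any word metric, to $\tM$.

Fix a Riemannian distance $d$ on the unit tangent bundle. A set of unit vectors is \emph{$(n,\epsilon)$-separated} if any two distinct elements $v,w$ satisfy $d(\varphi_iv,\varphi_iw)>\epsilon$ for some integer $0\leq i<n$. Let $s(n,\epsilon)$ be the largest cardinality of such a subset of $\cM(g)$. By \cite[Theorem 7.9]{Wa},
\begin{equation}\label{liminf}
\cH(g)=\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac1n\log s(n,\epsilon).
\end{equation}

Both examples use the following affine horseshoe. Assume $m\geq3$ and put $Q=[0,1]^{m-1}$. Given a finite alphabet $\cA$, choose pairwise disjoint non-degenerate closed intervals $I_a\subset(0,1)$, $a\in\cA$, and set
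\[
H_a=I_a\times[0,1]^{m-2},\qquad V_a=[0,1]\times I_a^{m-2}.
\]
The boxes $H_a$ are pairwise disjoint, and so are the boxes $V_a$. Let $f_a:H_a\to V_a$ be a bijection that is a product of affine maps of the coordinates. It expands the first coordinate and contracts the others. We are free to choose the orientation of each $f_a$. For every $\omega\in\cA^\bZ$ there is a unique sequence $x_n(\omega)\in H_{\omega_n}$ with $x_{n+1}(\omega)=f_{\omega_n}(x_n(\omega))$. It depends continuously on $\omega$, and
\begin{equation}\label{interior}
x_n(\omega)\in\inte H_{\omega_n}\cap\inte V_{\omega_{n-1}}.
\end{equation}
The points $x_0(\omega)$ form a hyperbolic set on which the dynamics is conjugate to the full shift on $\cA$.

\section{Construction of the examples}\label{sec3}
Throughout this section $m\geq3$. Let $S$ be a finite symmetric generating set of $G$, and put $k=\#S\geq2$. Let $\Gamma$ be the Cayley graph, with an edge of length one from $\sigma$ to $\sigma s$ for each $\sigma\in G$ and $s\in S$.

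\begin{example}\label{ex1}
Fix $N\geq2$, let $\cA=S\times\{1,\dots,N\}$, and write $s(a)$ for the first component of $a\in\cA$. Identify $Z=[-\frac14,\frac14]\times Q$ with a subset of a chart of $M$, and fix a lift $\widetilde Q$ of $\{0\}\times Q$. For suitable orientations of the $f_a$, there are smooth maps $\Theta_a:[0,1]\times H_a\to M$ with the following properties:
\begin{enumerate}
\item[(a)] $\Theta_a(t,x)=(t,x)$ for $t$ near $0$, and $\Theta_a(t,x)=(t-1,f_a(x))$ for $t$ near $1$;
\item[(b)] the restrictions of the $\Theta_a$ to $(0,1)\times H_a$ are embeddings whose images are disjoint from each other and from $\{0\}\times Q$;
\item[(c)] the lift of $\Theta_a$ that starts on $\widetilde Q$ ends on $s(a)\widetilde Q$.
\end{enumerate}
To obtain them, join the center of $\{\frac14\}\times H_a$ to the center of $\{-\frac14\}\times V_a$ by an arc outside $Z$ in the homotopy class required by (c), leaving and arriving in the $t$-direction. Since $m\geq3$, these arcs can be taken embedded and pairwise disjoint. For one of the two orientations of $f_a$, the normal bundle of the arc has a trivialization that is the identity near the start and the linear part of $f_a$ near the end. For $t\in[0,\frac14]$ shrink $H_a$ about its center to a very small box. For $t\in[\frac14,\frac34]$ carry this box along the arc, using the trivialization. For $t\in[\frac34,1]$ expand it to $V_a$.

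By (a) and (b), the set
\[
U=\bigcup_a\Theta_a\big((0,1)\times\inte H_a\big)\ \cup\ \bigcup_{a,a'}\{0\}\times(\inte H_a\cap \inte V_{a'})
\]
is open in $M$. The coordinate $t$ of the tubes defines a smooth map $\tau:U\to\bR/\bZ$ and a smooth vector field $X=\partial_t$ on $U$ with $d\tau(X)=1$. By \eqref{interior}, for each $\omega\in\cA^\bZ$ the curve
\[
c_\omega(n+t)=\Theta_{\omega_n}(t,x_n(\omega)),\qquad n\in\bZ,\ 0\leq t\leq1,
\]
is an integral curve of $X$ in $U$. The union $\Lambda$ of these curves is compact. Choose $g_0\in\cR$ such that, on a neighborhood $U_0\subset U$ of $\Lambda$, the field $X$ has norm one and is orthogonal to $\ker d\tau$. Then $|d\tau|_{g_0}=1$ on $U_0$.

Let $\widetilde\Lambda\subset\widetilde U_0\subset\widetilde U$ be the full preimages of these sets in $\tM$. Define $p:\widetilde U\to\Gamma$ as follows. If $y$ has coordinate $t$ in the lift of $\Theta_a$ that starts on $\sigma\widetilde Q$, then $p(y)$ is the point with parameter $t$ on the edge from $\sigma$ to $\sigma s(a)$. By (c), $p$ is well defined. Locally it is the composition of $\tau$ with a unit speed path in $\Gamma$. Thus every piecewise smooth path $c$ in $\widetilde U_0$ from $y$ to $y'$ satisfies
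\begin{equation}\label{local}
d_\Gamma(p(y),p(y'))\leq L_{g_0}(c).
\end{equation}
The lifted tubes have bounded diameter, so the \v{S}varc--Milnor lemma gives $C_0\geq1$ with
\begin{equation}\label{coarse}
d_\Gamma(p(y),p(y'))\leq C_0\,d_{g_0}(y,y')+C_0\qquad\text{for all }y,y'\in\widetilde U.
\end{equation}
Let $W_r$ be the closed $r$-neighborhood of $\widetilde\Lambda$ for $g_0$, and fix $\delta>0$ with $W_{2\delta}\subset\widetilde U_0$. Choose a smooth function $\rho\geq1$ on $M$ with $\rho=1$ on $\Lambda$, whose lift is at least $C_0+C_0/\delta$ outside $W_\delta$. The metric of this example is $g=\rho^2g_0$.
\end{example}

\begin{proposition}\label{prop1}
In Example \ref{ex1}, all $y,y'\in\widetilde\Lambda$ satisfy $d_g(y,y')\geq d_\Gamma(p(y),p(y'))$.
\end{proposition}
\begin{proof}
Let $c$ be a piecewise smooth path from $y$ to $y'$. Call a component of $c^{-1}(\tM\setminus W_\delta)$ an excursion if its image is not contained in $W_{2\delta}$. An excursion has $g_0$-length $\lambda\geq\delta$, so there are finitely many. Its endpoints lie in $W_\delta$, and its $g$-length is at least $(C_0+C_0/\delta)\lambda\geq C_0\lambda+C_0$. By \eqref{coarse}, this is at least the distance between the images of its endpoints under $p$. The remaining pieces of $c$ lie in $W_{2\delta}\subset\widetilde U_0$. They satisfy the same bound by \eqref{local}, since $g\geq g_0$. Summing over all pieces proves the proposition.
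\end{proof}

\begin{theorem}\label{thm1}
The metric of Example \ref{ex1} satisfies $h(g)\leq\log k$ and $\cH(g)\geq\log N$. Hence, for every $K>0$, there is a metric on $M$ with $h\leq1$ and $\cH\geq K$.
\end{theorem}
\begin{proof}
Take $o\in\widetilde\Lambda\cap\widetilde Q$. By Proposition \ref{prop1}, $d_g(o,\sigma o)$ is at least the word length of $\sigma$. So \eqref{orbit} gives $h(g)\leq\log k$.

Since $G$ is infinite and $S$ is symmetric, there is a sequence $(s_n)_{n\in\bZ}$ in $S$ that labels a bi-infinite geodesic of $\Gamma$. Consider the sequences $\omega$ with $s(\omega_n)=s_n$ for all $n$. The curve $c_\omega$ has unit speed for $g$, and $p$ maps any lift of it to a geodesic of $\Gamma$ parametrized by arclength. By Proposition \ref{prop1}, $c_\omega$ is a minimal geodesic.

The second components of the $\omega_i$ are arbitrary, and $c_\omega(i+\frac12)$ lies in $\Theta_{\omega_i}(\{\frac12\}\times H_{\omega_i})$. These compact sets are disjoint for distinct letters. Hence there is $\epsilon>0$ such that, for every $n$, the vectors $\dot c_\omega(\frac12)$ contain an $(n,\epsilon)$-separated set with $N^n$ elements. This shows $\cH(g)\geq\log N$. For the last assertion take $N\geq k^K$ and pass to $(\log k)^2g$.
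\end{proof}

To obtain a horseshoe by a conformal change, we need to generate it by gradient vector fields. From now on $\cA$ is any alphabet with $N\geq 2$ letters.

\begin{lemma}\label{lem1}
Let $T>0$ and let $A$ be an orthogonal map of $\bR^{m-1}$. Orient the $f_a$ so that each $A^{-1}f_a$ preserves orientation. Then there is a smooth compactly supported function $w$ on $(0,T)\times\bR^{m-1}$ such that the time-$T$ map $\psi$ of the equation $\dot y=\nabla_yw(t,y)$ satisfies $A\psi=f_a$ on each $H_a$.
\end{lemma}
\begin{proof}
An affine vector field with symmetric linear part is the gradient of a quadratic polynomial. Suppose that we move the boxes $H_a$ smoothly, keeping them disjoint, so that the velocity on each box is at every time a field of this kind. Multiplying the polynomials by cut-off functions with disjoint supports then gives a function $w$ that generates the motion.

We use four steps, with the motion at rest near the beginning and end of each. First shrink each box about its center by a small factor $\lambda$. Next apply the linear part of $A^{-1}f_a$ about the center. This is possible because the symmetric matrices generate the Lie algebra of all matrices, so that every matrix with positive determinant is a finite product of exponentials of symmetric matrices. Then translate the boxes until their centers are those of the boxes $A^{-1}V_a$. Since $m-1\geq2$, the centers can be kept distinct, and the boxes stay disjoint if $\lambda$ is small. Finally, expand by $1/\lambda$, which keeps each box inside $A^{-1}V_a$. The resulting map on $H_a$ is $A^{-1}f_a$.
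\end{proof}

\begin{example}\label{ex2}
Let $g$ have constant curvature $-1$. A shortest closed geodesic of $g$ is simple. Let $T$ be its length and let $\tilde c$ be a lift. The other lifts have distance at least $2\delta$ from $\tilde c$, for some $\delta>0$. In Fermi coordinates $(t,x)\in\bR\times\bR^{m-1}$ about $\tilde c$, which cover all of $\tM$,
\[
g=\cosh^2|x|\,dt^2+\sum_{i,j} g_{ij}(x)\,dx_i\,dx_j,
\]
where $(g_{ij})$ is the hyperbolic metric in normal coordinates. The stabilizer of $\tilde c$ is generated by $(t,x)\mapsto(t+T,A^{-1}x)$ for an orthogonal map $A$. Thus $(T,x)$ and $(0,Ax)$ have the same projection to $M$.

Take $w$ from Lemma \ref{lem1} and extend it by $w(t+T,A^{-1}y)=w(t,y)$. Choose $R$ so that the open ball $\{|y|<R\}$ contains $Q$ and the supports of all $w(t,\cdot)$. Let $\chi:\bR^{m-1}\to[0,1]$ be smooth and radial, with $\chi=1$ for $|y|\leq R$ and $\chi=0$ for $|y|\geq 2R$. For small $\epsilon>0$ define
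\[
b(t,x)=t+\epsilon^2w(t,x/\epsilon)\quad\text{on }\tM,
\]
and
\[
\rho_\epsilon=1+\chi(x/\epsilon)\big(|db|_g-1\big)\quad\text{on the tube }|x|\leq2R\epsilon.
\]
The function $\rho_\epsilon$ is invariant under the stabilizer of $\tilde c$. It therefore descends to an embedded tube in $M$, and we extend it by $1$ to a smooth function on $M$.
\end{example}

\begin{theorem}\label{thm2}
In Example \ref{ex2}, as $\epsilon\to0$ we have $\rho_\epsilon\to1$ in $C^{1,\alpha}$ for every $\alpha<1$, and $h(\rho_\epsilon^2g)\to m-1$. Moreover, $\cH(\rho_\epsilon^2g)\geq T^{-1}\log N$ for all small $\epsilon$.
\end{theorem}
\begin{proof}
Put $y=x/\epsilon$. Then
\[
|db|_g^2=\frac{(1+\epsilon^2\partial_tw)^2}{\cosh^2(\epsilon|y|)}+\epsilon^2\sum_{i,j}g^{ij}(\epsilon y)\,\partial_{y_i}w\,\partial_{y_j}w.
\]
It follows that $\rho_\epsilon=1+\epsilon^2F_\epsilon(t,x/\epsilon)$ on the tube, where the $F_\epsilon$ are bounded in $C^2$ uniformly in $\epsilon$. So $\rho_\epsilon-1$ is $O(\epsilon)$ in $C^1$ and bounded in $C^2$. Hence it is $O(\epsilon^{1-\alpha})$ in $C^{1,\alpha}$. The continuity of $h$ gives $h(\rho^2_\epsilon g)\to h(g)=m-1$.

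\smallskip\noindent
\emph{Claim 1. For small $\epsilon$ we have $|db|_g\leq\rho_\epsilon$ on all of $\tM$, with equality where $|x|\leq R\epsilon$.}

The equality holds by definition. For $|x|\geq R\epsilon$ we have $b=t$, and so $|db|_g=1/\cosh|x|\leq1$. If $R\epsilon\leq|x|\leq2R\epsilon$, then $\rho_\epsilon$ is a convex combination of $1$ and $|db|_g$. On the other lifts of the tube we have $|x|\geq\delta$, so that $|db|_g\leq1/\cosh\delta<\rho_\epsilon$ for small $\epsilon$. At all remaining points $\rho_\epsilon=1$. This proves the claim.

\smallskip
By Claim 1, $b$ is $1$-Lipschitz for $\rho_\epsilon^2g$. Along a gradient line of $b$ in $\{|x|\leq R\epsilon\}$, the increase of $b$ equals the $\rho_\epsilon^2g$-length. Complete gradient lines in this set are therefore minimal geodesics of $\rho_\epsilon^2g$.

\smallskip\noindent
\emph{Claim 2. For small $\epsilon$, the return map of these lines to the disc $\{t=0,\ |y|\leq R\}$ in $M$ has an invariant set on which it is conjugate to the full shift on $\cA$.}

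The gradient lines solve
\[
\frac{dy_i}{dt}=\frac{\cosh^2(\epsilon|y|)}{1+\epsilon^2\partial_tw}\sum_jg^{ij}(\epsilon y)\,\partial_{y_j}w.
\]
The right-hand side vanishes near $|y|=R$, so the lines stay in the tube. It converges in $C^1$ to $\nabla_yw$ as $\epsilon\to0$. Hence the return map converges in $C^1$ to $A\psi$, which equals $f_a$ on $H_a$. The claim follows from \eqref{interior} and the structural stability of hyperbolic sets \cite[Theorem 18.2.1]{KH}.

\smallskip
Since $b=t$ for $t\in T\bZ$, a gradient line has length exactly $T$ between consecutive returns. Thus the time-$T$ map of the geodesic flow on $\cM(\rho_\epsilon^2g)$ has entropy at least $\log N$, which gives the last assertion.
\end{proof}

\section{Construction of the perturbation}\label{sec4}
We now allow any $m\geq2$. Fix a background metric $g_0$. Balls $B(z,r)$ in $M$ are closed and, like neighborhoods in $M$, are taken with respect to $g_0$. For each large integer $\ell$, say $\ell\geq\ell_0$, put
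\begin{equation}\label{scales}
r=e^{-\ell},\qquad \delta=\ell^{-2\ell},\qquad \eta=\ell^{-3\ell},\qquad n=\ell^2,\qquad q=\ell^3.
\end{equation}
The letter $C$ denotes constants that do not depend on $\ell$.

Partition $M$ into at most $C\eta^{-m}$ sets, each contained in a ball of radius $\eta/2$. Lifting them gives a $G$-invariant partition of $\tM$ into \emph{cells} of $g_0$-diameter at most $\eta$. For a pair of cells $\pi=(P,P')$, let $\cC(\pi)$ consist of the projections to $M$ of the piecewise smooth curves from $P$ to $P'$ whose $g_0$-length lies in $[1,\ell^{5/2}]$. This set depends only on the $G$-orbit of $\pi$. Since $G$ grows at most exponentially, the number of non-empty sets $\cC(\pi)$ is at most
\begin{equation}\label{pairs}
C\eta^{-2m}e^{C\ell^{5/2}}\leq e^q
\end{equation}
for large $\ell$.

Given $g\in\cR$ and $\theta>0$, we call $\gamma\in\cC(\pi)$ \emph{$\theta$-short} if $L_g(\gamma)\leq\inf_{\cC(\pi)}L_g+\theta$. A \emph{$\theta$-tie} for $g$ is a sequence $\gamma_0,\dots,\gamma_q$ of $\theta$-short curves in one set $\cC(\pi)$ such that, for each $j\geq1$, some point of $\gamma_j$ has $g_0$-distance greater than $4r$ from $\gamma_0\cup\dots\cup\gamma_{j-1}$. Let $\cU_\ell\subset\cR$ be the interior of the set of metrics that have no $\delta$-tie.

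If $g'$ is sufficiently $C^0$-close to $g$, then $|L_{g'}-L_g|\leq\delta/2$ on all the sets $\cC(\pi)$. A $\delta$-tie for $g'$ is then a $2\delta$-tie for $g$. Therefore
\begin{equation}\label{open}
g\text{ has no $2\delta$-tie}\quad\Longrightarrow\quad g\in\cU_\ell.
\end{equation}

Next we define the perturbation. Let $Z_\ell$ be a maximal $r$-separated subset of $(M,g_0)$, so that $\#Z_\ell\leq Cr^{-m}$. Fix a smooth function $\chi:\bR\to[0,1]$ that equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. For $z\in Z_\ell$ put $\chi_{\ell,z}=\chi(d_{g_0}(\cdot,z)/r)$. For $\ell_0$ large these functions are smooth, with $\|\chi_{\ell,z}\|_{C^k}\leq C_kr^{-k}$. Let $\xi=(\xi_{\ell,z})$ be independent random variables, uniformly distributed in $[-1,1]$, and set
\begin{equation}\label{defu}
u_\xi=\sum_{\ell\geq\ell_0}\ell^{-\ell}\sum_{z\in Z_\ell}\xi_{\ell,z}\,\chi_{\ell,z}.
\end{equation}
The series converges in every $C^k$ norm, uniformly in $\xi$. So $\xi\mapsto u_\xi$ is a continuous map from a compact cube to $C^\infty(M)$. The law $\nu$ of $u_\xi$ has compact support, and this support contains $0$.

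\begin{proposition}\label{prop2}
Let $g\in\cR$. For all large $\ell$, the probability that $e^{2u_\xi}g\notin\cU_\ell$ is at most $e^{-q}$.
\end{proposition}
\begin{proof}
Write $L_\xi$ for length in the metric $e^{2u_\xi}g$. Choose $\kappa>0$ with $e^{2u_\xi}g\geq\kappa^2g_0$ for all $\xi$. If $e^{2u_\xi}g\notin\cU_\ell$, then by \eqref{open} it has a $2\delta$-tie $\gamma_0,\dots,\gamma_q$ in some $\cC(\pi)$. For $1\leq j\leq q$, choose $z_j\in Z_\ell$ within distance $r$ of the point of $\gamma_j$ given by the definition of a tie. Then
\begin{equation}\label{tri}
\gamma_j\text{ meets }B(z_j,r),\qquad \gamma_i\text{ misses }B(z_j,3r)\ \text{ for }i<j.
\end{equation}
In particular, the points $z_j$ are distinct.

Fix $\cC(\pi)$ and distinct points $z_1,\dots,z_q\in Z_\ell$. Condition on all the variables except $\xi_j=\xi_{\ell,z_j}$, $1\leq j\leq q$. For $0\leq j\leq q$, let $\cC_j$ be the set of curves in $\cC(\pi)$ that miss $B(z_i,3r)$ for all $i>j$. For $j\geq1$, let $\cC_j'$ be the set of curves in $\cC_j$ that meet $B(z_j,r)$. We may assume that all these sets are non-empty, since otherwise \eqref{tri} cannot hold. Put
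\[
\mu_j=\inf_{\cC_j}L_\xi,\qquad \mu_j'=\inf_{\cC'_j}L_\xi.
\]
These are continuous functions of $\xi$. A $2\delta$-tie satisfying \eqref{tri} has $\gamma_{j-1}\in\cC_{j-1}$ and $\gamma_j\in\cC_j'$. Its existence thus implies
\begin{equation}\label{events}
|\mu_j'-\mu_{j-1}|\leq2\delta\qquad\text{for }j=1,\dots,q.
\end{equation}

The length of a curve that misses $B(z_i,3r)$ does not depend on $\xi_i$. So $\mu_{j-1}$ depends only on $\xi_1,\dots,\xi_{j-1}$, and $\mu_j'$ depends only on $\xi_1,\dots,\xi_j$. A curve $\gamma\in\cC_j'$ has $g_0$-length at least $r$ inside $B(z_j,2r)$, because it either leaves this ball or lies in it and has length at least $1$. Hence
\[
\frac{\partial}{\partial\xi_j}L_\xi(\gamma)\geq\kappa r\ell^{-\ell}.
\]
Increasing $\xi_j$ by $t$ therefore increases $\mu_j'$ by at least $\kappa r\ell^{-\ell}t$. Given $\xi_1,\dots,\xi_{j-1}$, the $j$-th condition in \eqref{events} confines $\xi_j$ to an interval of length $4\delta\ell^{\ell}/(\kappa r)=4\ell^{-\ell}/(\kappa r)$. Integrating successively in $\xi_q,\dots,\xi_1$, we find that \eqref{events} has probability at most $(2\ell^{-\ell}/(\kappa r))^q$.

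We sum over the choices of $\cC(\pi)$ and $z_1,\dots,z_q$. By \eqref{pairs}, the total probability is at most
\[
e^q\left(\frac{2\,\#Z_\ell}{\kappa r\ell^{\ell}}\right)^q\leq\left(Ce^{(m+1)\ell}\ell^{-\ell}\right)^q,
\]
which is at most $e^{-q}$ for large $\ell$.
\end{proof}

We now show that the absence of ties leaves few minimal geodesics between two cells. For $\pi=(P,P')$, let $\cM_\pi$ be the set of $v\in\cM(g)$ such that some lift of $\gamma_v$ lies in $P$ at time $0$ and in $P'$ at time $n$.

\begin{proposition}\label{prop3}
Let $g\in\cR$ and $\epsilon>0$. There is a constant $C$ such that, for all large $\ell$ with $g\in\cU_\ell$ and all pairs of cells $\pi$, every $(n,\epsilon)$-separated subset of $\cM_\pi$ has at most $e^{C\ell\log\ell}$ elements.
\end{proposition}
\begin{proof}
We may assume that $\cM_\pi$ is not empty. All constants below are independent of $\pi$.

\smallskip\noindent
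\emph{Claim 1. There is a set $E\subset\cM_\pi$ with $\#E\leq q$ such that, for each $v\in\cM_\pi$, the curve $\gamma_v([0,n])$ lies in the closed $4r$-neighborhood of $\bigcup_{w\in E}\gamma_w([0,n])$.}

For $v\in\cM_\pi$, the segment $\gamma_v|_{[0,n]}$ has $g_0$-length between $n/C$ and $Cn$. So it belongs to $\cC(\pi)$ when $\ell$ is large. Since $\gamma_v$ is minimal, every curve in $\cC(\pi)$ has $g$-length at least $n-C\eta\geq n-\delta$. Hence the segment is $\delta$-short. Start with one such segment. As long as possible, add another one that has a point at distance greater than $4r$ from all those chosen before. As $g$ has no $\delta$-tie, the process ends with at most $q$ segments. This proves Claim 1.

\smallskip
Claim 1 concerns only positions, and we need to control velocities as well. Put
\[
F=\{\pm\varphi_sw:\ w\in E,\ -1\leq s\leq n+1\}.
\]

\noindent
\emph{Claim 2. For $v\in\cM_\pi$ and each integer $0\leq i<n$, we have $d(\varphi_iv,F)\leq e^{-\ell/2}$.}

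Fix $\iota\in(0,1]$ smaller than half the injectivity radius of $g$. The map $(x,y)\mapsto\exp_x^{-1}y\in TM$ is Lipschitz on the set of pairs at $g$-distance at most $\iota$. Cut the segments $\gamma_w|_{[0,n]}$, $w\in E$, into $J\leq Cqn=C\ell^5$ arcs of length at most $\iota$. Consider $J+1$ equally spaced times in $[i,i+\iota]$, including its endpoints. By Claim 1, there are two of them, $t<t'$, such that $\gamma_v(t)$ and $\gamma_v(t')$ are within $4r$ of points $\gamma_w(s)$ and $\gamma_w(s')$ of the same arc. It follows that the vectors
\[
(t'-t)\varphi_tv=\exp^{-1}_{\gamma_v(t)}\gamma_v(t')\quad\text{and}\quad(s'-s)\varphi_sw=\exp^{-1}_{\gamma_w(s)}\gamma_w(s')
\]
are at distance at most $Cr$ in $TM$. The first has norm at least $\iota/J$, which is much larger than $r$. After normalizing, $\varphi_tv$ is within $CJr$ of one of the vectors $\pm\varphi_sw$. Applying $\varphi_{i-t}$, where $|i-t|\leq1$, gives $d(\varphi_iv,F)\leq CJr$. This is at most $e^{-\ell/2}$ for large $\ell$, which proves Claim 2.

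\smallskip
Choose $\epsilon'>0$ such that $d(\varphi_sw,w)\leq\epsilon/4$ for all unit vectors $w$ and all $|s|\leq\epsilon'$. The set $F$ is a union of at most $2q$ orbit segments of duration $n+2$. Hence, for large $\ell$, there is $F'\subset F$ with $\#F'\leq\ell^6$ such that each vector of $F$ has the form $\varphi_sw$ with $w\in F'$ and $|s|\leq\epsilon'$. Let $\lambda\geq e$ be a Lipschitz constant of $\varphi_1$, and put $k=\lfloor\ell/(4\log\lambda)\rfloor$. For large $\ell$ we have $k\geq1$ and $\lambda^ke^{-\ell/2}\leq\epsilon/4$.

Let $v\in\cM_\pi$. By Claim 2, for each multiple $i$ of $k$ with $0\leq i<n$ there is $w_i\in F'$ such that
\[
d(\varphi_{i+j}v,\varphi_jw_i)\leq\epsilon/2\qquad\text{for }j=0,\dots,k-1.
\]
Two vectors with the same list $(w_i)$ are not $(n,\epsilon)$-separated. Since $n/k\leq C\ell$, the number of lists is at most $(\ell^6)^{\lceil n/k\rceil}\leq e^{C\ell\log\ell}$.
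\end{proof}

\begin{theorem}\label{thm3}
Let $\cG=\bigcap_{j\geq\ell_0}\bigcup_{\ell\geq j}\cU_\ell$. Then $\cH(g)=h(g)$ for all $g\in\cG$. The $G_\delta$ set $\cG$ is dense in every conformal class, and $\{u\in C^\infty(M):e^{2u}g\in\cG\}$ is prevalent for every $g\in\cR$.
\end{theorem}
\begin{proof}
Let $g\in\cR$. By Proposition \ref{prop2} and the Borel--Cantelli lemma, $e^{2u}g\in\cG$ for $\nu$-almost every $u$. The measure $\nu$ does not depend on $g$, so the same holds for $e^{2u_0}g$ with any $u_0\in C^\infty(M)$. This proves prevalence. Since $0$ lies in the support of $\nu$, every metric is a $C^\infty$ limit of conformally equivalent metrics in $\cG$.

Now let $g\in\cG$ and $\epsilon>0$. Choose one cell from each $G$-orbit, within bounded distance of $o$. Every $v\in\cM(g)$ belongs to some $\cM_{(P,P')}$, where $P$ is one of the chosen cells and $P'$ lies within $g$-distance $n+C$ of $o$. The number of these pairs is at most
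\[
C\eta^{-2m}\,\#\{\sigma\in G:d_g(o,\sigma o)\leq n+C\}.
\]
By \eqref{orbit}, \eqref{scales} and Proposition \ref{prop3}, for the infinitely many large $\ell$ with $g\in\cU_\ell$ we obtain
\[
\log s(n,\epsilon)\leq h(g)\,n+o(n)+C\ell\log\ell.
\]
Since $n=\ell^2$, it follows from \eqref{liminf} that $\cH(g)\leq h(g)$. The opposite inequality is \eqref{lower}.
\end{proof}

\begin{corollary}\label{cor1}
The function $\cH$ is discontinuous at every $g\in\cR$ with $\cH(g)>h(g)$, even when restricted to the conformal class of $g$. Such metrics exist whenever $m\geq3$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm3}, there are metrics $g_j\in\cG$ conformal to $g$ with $g_j\to g$ in $C^\infty$. Then $\cH(g_j)=h(g_j)\to h(g)<\cH(g)$. The existence statement follows from Theorem \ref{thm1}.
\end{proof}

\end{document}
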